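\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\dR}{\mathbb R}
\newcommand{\dC}{\mathbb C}
\newcommand{\dZ}{\mathbb Z}
\newcommand{\dS}{\mathbb S}
\newcommand{\dT}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\fra}{\mathfrak a}
\newcommand{\frb}{\mathfrak b}
\newcommand{\fre}{\mathfrak e}
\newcommand{\frk}{\mathfrak k}
\newcommand{\fq}{\mathfrak q}
\newcommand{\frt}{\mathfrak t}
\newcommand{\frw}{\mathfrak w}
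\newcommand{\eps}{\varepsilon}
\newcommand{\sess}{\sigma_{\rm ess}}
\newcommand{\Op}{-\Delta_{\alpha,\Sigma}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\dist}{dist}

\title[Eigenvalues of $\delta$-interactions on cones]{Sharp eigenvalue asymptotics for $\delta$-interactions on cones with square integrable curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider Schr\"odinger operators in $\dR^3$ with an attractive $\delta$-interaction of strength $\alpha$ on a locally deformed cone, whose cross-section is a loop or an arc with square integrable geodesic curvature. We determine the eigenvalue counting function up to a bounded remainder and prove a quantization rule for the individual eigenvalues. For a circular cone of half-aperture $\theta$ the rule gives $\lambda_k+\alpha^2/4\sim-Ce^{-4\pi k\tan\theta}$. We characterize the cross-sections for which the logarithmic counting law has a bounded remainder, and we show that for loops square integrability of the curvature is necessary for such a law.
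\end{abstract}

\maketitle

\section{Introduction}

This paper describes how the eigenvalues of a Schr\"odinger operator with an attractive $\delta$-interaction on the conical surface
\[
\cC_\gamma:=\{r\omega\colon r\ge0,\ \omega\in\gamma\}\subset\dR^3
\]
approach the essential spectrum. The cross-section $\gamma\subset\dS^2$ is a simple loop or a simple arc, parametrized by arc length over $I=\dR/\ell\dZ$ or $I=[0,\ell]$, respectively. Except in Theorem~\ref{thm:rough}, the parametrization $\Gamma$ is assumed to belong to $H^2$, so that the geodesic curvature $\kappa$ lies in $L^2(I)$.

Let $\sigma$ be the two-dimensional Hausdorff measure. By a \emph{local deformation} of $\cC_\gamma$ we mean a closed set $\Sigma$ which agrees with $\cC_\gamma$ outside a compact set and satisfies $\sigma(\Sigma\cap B)\le C(\operatorname{diam}B)^2$ for all balls $B$. This covers $\cC_\gamma$ itself and its Lipschitz deformations. The trace on such a set is locally compact and infinitesimally form bounded on $H^1(\dR^3)$, by the trace inequality of D.\,R.~Adams \cite[\S1.4]{M}. Hence for $\alpha>0$ the form
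\begin{equation}\label{form}
\fra_{\alpha,\Sigma}[u]=\|\nabla u\|^2_{L^2(\dR^3;\dC^3)}-\alpha\int_\Sigma|u|^2\dd\sigma,\qquad\dom\fra_{\alpha,\Sigma}=H^1(\dR^3),
\end{equation}
is closed and semibounded, and defines a self-adjoint operator $\Op$ in $L^2(\dR^3)$. We write $\lambda_1\le\lambda_2\le\dots$ for its eigenvalues below $-\alpha^2/4$, and $N(E)$ for the dimension of its spectral subspace for $(-\infty,-\alpha^2/4-E)$.

The answer involves a family of forms on the cross-section. Let $\cH=H^1(I)$ for a loop and $\cH=H^1_0(I)$ for an arc, and put
\begin{equation}\label{kr}
\frk_r[f]:=\|f'\|_{L^2}^2-\Big\|\big(1+\sqrt{1+r^{-2}D^2}\,\big)^{-1}(\kappa f)\Big\|_{L^2}^2,\qquad f\in\cH,\quad 1\le r\le\infty.
\end{equation}
Here $D=-\rmi\,\mathrm d/\mathrm ds$ acts on $I$ for a loop. For an arc it acts on $\dR$, and $\kappa f$ is extended by zero. Thus $\frk_\infty$ is the form of $-\mathrm d^2/\mathrm ds^2-\kappa^2/4$. Let $\Lambda(r)$ be the sum of $\sqrt{|\lambda|}$ over the negative eigenvalues $\lambda$ of $\frk_r$ in $L^2(I)$; it increases to $\Lambda(\infty)$ as $r\to\infty$. Finally, let $d(s)=1$ for a loop and $d(s)=\min\{s,\ell-s\}$ for an arc. Our results may be summarized as follows.

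\begin{thm*}
Let $\alpha>0$, let $\kappa\in L^2(I)$ and let $\Sigma$ be a local deformation of $\cC_\gamma$. Then $\sess(\Op)=[-\alpha^2/4,+\infty)$ and
\begin{equation}\label{count}
N(E)=\frac1\pi\int_1^{1/\sqrt E}\Lambda(r)\,\frac{\mathrm dr}{r}+\cO(1),\qquad E\to0+.
\end{equation}
In particular, the discrete spectrum is infinite if and only if $\Lambda(\infty)>0$. In that case $N(E)=\frac{\Lambda(\infty)}{2\pi}|\ln E|+o(|\ln E|)$, and this remainder is bounded if and only if
\begin{equation}\label{dini}
\int_I\int_I\frac{|\kappa(s)-\kappa(s')|^2}{|s-s'|}\,d(s)^2\dd s\dd s'<\infty .
\end{equation}
If $\gamma$ is a circle of geodesic radius $\theta\in(0,\pi/2)$, then for some $C>0$
\begin{equation}\label{circle}
\lambda_k=-\frac{\alpha^2}4-Ce^{-4\pi k\tan\theta}\big(1+o(1)\big),\qquad k\to\infty.
\end{equation}
\end{thm*}

Formula \eqref{circle} is a special case of a quantization rule which gives $\lambda_k+\alpha^2/4$ up to a factor $1+o(1)$ for every cross-section with $\Lambda(\infty)>0$; see Theorem~\ref{thm:main} and Corollary~\ref{cor:dini}. The rule contains one unitary matrix, which depends on the whole of $\Sigma$ and which we do not compute. Theorem~\ref{thm:rough} shows that the hypothesis on $\kappa$ is optimal for loops: if a bi-Lipschitz loop is not of class $H^2$, then $N(E)/|\ln E|\to\infty$.

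For circular cones and their local deformations, Behrndt, Exner and Lotoreichik \cite{BEL14} found the essential spectrum, proved that the discrete spectrum is infinite, and bounded $|\lambda_k+\alpha^2/4|$ from below by a doubly exponentially small sequence. Lotoreichik and Ourmi\`eres-Bonafos \cite{LO16} obtained $N(E)\sim\frac{\cot\theta}{4\pi}|\ln E|$ for circular cones, which determines $\lambda_k+\alpha^2/4$ up to a factor $e^{o(k)}$. The closest earlier result is that of Ourmi\`eres-Bonafos and Pankrashkin \cite{OP18}, who used $\frk_\infty$ to prove $N(E)=\frac{\Lambda(\infty)}{2\pi}|\ln E|+o(|\ln E|)$ for cones over $C^4$ loops. They conjectured the same formula for smooth arcs \cite[\S1.1]{OP18}, and the theorem proves this conjecture for $\delta$-interactions. As every H\"older continuous $\kappa$ satisfies \eqref{dini}, the remainder is in fact bounded in both situations. For related results on cones see \cite{EKP20,EL17,OPP18}. For regular potentials with an inverse square tail, the logarithmic law is due to Kirsch and Simon \cite{KS88}. In that setting Hassell and Marshall \cite{HM08} obtained a bounded remainder and, when there is a single attractive channel, a geometric law.

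Our proof uses a ground state representation with respect to the single layer potential of the cone. Curvature then enters only through the difference between arcs and chords, the mechanism used for curved wires in \cite{EI01}, and no derivative of $\kappa$ is needed. The resulting system of ordinary differential equations is treated by matrix oscillation theory \cite[Chapter 10]{A64}. The unitary matrix in the quantization rule is obtained from a monotonicity argument, which requires no assumption on resonances or eigenvalues at the threshold.

\section{Dimension reduction for $\Op$}

In this section we compare the form \eqref{form}, far from the vertex, with the form of a finite system of ordinary differential operators. After a dilation we may assume $\alpha=2$, and we do so in all proofs. The threshold is then $-1$. We use polar coordinates $r\omega$, $\omega\in\dS^2$, and always write
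\[
r=e^x,\qquad \eps=r^{-1/8},\qquad h_r=r^{-3/4}.
\]
Estimates are meant for large $r$. The sign $\lesssim$ and the letters $c,C$ stand for positive constants independent of $r$ and of the functions involved, and $\cO(r^{-\infty})$ means $\cO(r^{-n})$ for all $n$. The index $\ind$ of a Hermitian form is the supremum of the dimensions of the subspaces on which it is negative definite.

If $\gamma$ is an arc, we prolong it to a simple loop of class $H^2$ and extend the elements of $\cH$ by zero. In both cases $\Gamma\colon\dT\to\dS^2$ denotes the arc length parametrization of the loop, $I\subset\dT$, and $S$ is the cone over the loop. For functions of $s$, the norm and scalar product without subscript are those of $L^2(\dT)$.

The single layer potential
\[
\psi(\mathbf x):=\int_S\frac{e^{-|\mathbf x-\mathbf y|}}{2\pi|\mathbf x-\mathbf y|}\dd\sigma(\mathbf y)
\]
is positive, bounded and continuous, lies in $H^1_{\rm loc}(\dR^3)$, and solves $(-\Delta+1)\psi=2\sigma|_S$. Let $\cD$ be the space of compactly supported Lipschitz functions on $\dR^3$. Testing the equation with $\psi|v|^2$, $v\in\cD$, gives
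\begin{equation}\label{gs}
\fq[v]:=\fra_{2,\Sigma}[\psi v]+\|\psi v\|^2_{L^2}
=\int_{\dR^3}\psi^2|\nabla v|^2+2\int_S\psi|v|^2\dd\sigma-2\int_\Sigma\psi^2|v|^2\dd\sigma .
\end{equation}
Mollifying $u/\psi$ for $u\in C_0^\infty(\dR^3)$ shows that $\psi\cD$ is dense in $H^1(\dR^3)$. Therefore
\begin{equation}\label{index}
N(E)=\ind\fq^E,\qquad \fq^E[v]:=\fq[v]+E\|\psi v\|_{L^2}^2,\quad v\in\cD.
\end{equation}
Put
\[
\|v\|_x^2:=\int_{\dS^2}|v(r\omega)|^2\,r\psi(r\omega)^2\dd\omega,\qquad
V_r:=2r^2\psi_0(\psi_0-1),
\]
where the subscript $0$ denotes restriction to the curve, $v_0(s)=v(r\Gamma(s))$. Outside a large ball, $\|\psi v\|_{L^2}^2$ and $\fq[v]$ are the integrals with respect to $x$ of $e^{2x}\|v\|_x^2$ and of
\[
\fq_x[v]:=\|\partial_xv\|_x^2+\|\nabla_\omega v\|_x^2-\int_\dT V_r|v_0|^2\dd s+2r^2\int_{\dT\setminus I}\psi_0^2|v_0|^2\dd s,
\]
respectively. Errors will be measured by
\[
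\fre_x[v]:=\|\partial_xv\|_x^2+\|\nabla_\omega v\|_x^2+\|v\|_x^2+r^2\int_{\dT\setminus I}|v_0|^2\dd s .
\]

Let $n=\Gamma\times\Gamma'$, so that $\Gamma''=-\Gamma+\kappa n$; the sign of $\kappa$ plays no role. Normal coordinates need not exist, and we use instead
\[
\omega(s,y):=\frac{\Gamma(s)+\int_s^{s+y}n}{\big|\Gamma(s)+\int_s^{s+y}n\big|},\qquad s\in\dT,\quad|y|<y_0 .
\]
This map is of class $C^{1,1/2}$, and its partial derivatives at $y=0$ are $\Gamma'$ and $n$. For small $y_0$ it is thus a diffeomorphism onto a neighbourhood of the loop, and the spherical metric equals $(1+\cO(|y|^{1/2}))(\mathrm ds^2+\mathrm dy^2)$ in the sense of quadratic forms.

\begin{lem}\label{lem:psi}
The following hold as $r\to\infty$.
\begin{itemize}
\item[(i)] $\psi(r\omega(s,y))=e^{-r|y|}(1+\cO(\eps))$ in the strip $|y|\le h_r$, and $\psi(r\omega)=\cO(r^{-\infty})$ for $\omega$ outside this strip.
\item[(ii)] $\|V_r\|_{L^1}\lesssim1$, $\|V_r\|_{L^\infty}\lesssim r$, and
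\[
\|f'\|^2-\int_\dT V_r|f|^2\dd s=\frk_r[f]+\cO(\eps)\|f\|_{H^1}^2,\qquad f\in\cH .
\]
\end{itemize}
\end{lem}

\begin{proof}
\emph{Step 1.} On $S$ we have $\mathrm d\sigma=r'\mathrm dr'\mathrm ds$. For a ray which makes an angle $\xi\le\pi/4$ with $\omega$, the $r'$-integral in $\psi(r\omega)$ equals
\[
F_r(\xi)+\cO(e^{-r}),\qquad F_r(\xi):=\frac r\pi\cos\xi\;K_0(r\sin\xi),
\]
where $K_j$ are the modified Bessel functions. Indeed, $F_r(\xi)$ is the integral over all $r'\in\dR$, and the part $r'<0$ is $\cO(e^{-r})$. The contribution of a ray decreases with the angle. Hence, for $1/r\le\xi\le\pi/4$, the rays at an angle at least $\xi$ contribute $\cO(re^{-r\sin\xi})$. This proves the second part of (i). Since $\int_0^\infty K_0=\pi/2$, it also gives
\begin{equation}\label{psi0}
\psi_0(s)-1=\int_{-h_r}^{h_r}\big(F_r(\xi(s,h))-F_r(|h|)\big)\dd h+\cO(r^{-\infty}),
\end{equation}
where $\xi(s,h)\le|h|$ is the angle between $\Gamma(s)$ and $\Gamma(s+h)$.

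Let $|y|\le h_r$. For $|h|\le3h_r$ the angle $\xi$ between $\omega(s,y)$ and $\Gamma(s+h)$ is $\sqrt{h^2+y^2}\,(1+\cO(r^{-3/8}))$. As $|zK_j'(z)|\lesssim(1+z)K_j(z)$ and $rh_r=r^{1/4}$, we get
\[
F_r(\xi)=\frac r\pi K_0\big(r\sqrt{h^2+y^2}\big)(1+\cO(\eps)).
\]
All other rays make an angle at least $\frac32h_r$ and contribute $e^{-r|y|}\cO(r^{-\infty})$. Now (i) follows from $\frac r\pi\int_\dR K_0(r\sqrt{h^2+y^2})\dd h=e^{-r|y|}$.

\emph{Step 2.} Let $0<h\le h_r$, $J=[s,s+h]$, $\iota=\int_J(1+\kappa^2)$ and $l=|\Gamma(s+h)-\Gamma(s)|$. Then
\begin{equation}\label{chord}
h^2-l^2=\frac12\iint_{J^2}|\Gamma'(s_1)-\Gamma'(s_2)|^2=\iint_{J^2}G_J\,\Gamma''(s_1)\cdot\Gamma''(s_2),
\end{equation}
where $G_J=(\min\{s_1,s_2\}-s)(s+h-\max\{s_1,s_2\})$ satisfies $0\le G_J\le h^2$ and $\iint G_J=h^4/12$. Since $|n(s_1)-n(s_2)|^2\lesssim h$,
\[
\Gamma''(s_1)\cdot\Gamma''(s_2)=1+\kappa(s_1)\kappa(s_2)+\cO(h)(1+|\kappa(s_1)|)(1+|\kappa(s_2)|).
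\]
The angle $\xi=\xi(s,h)$ satisfies $\xi^2=l^2+l^4/12+\cO(h^6)$. Using $(\int_J(1+|\kappa|))^2\le2h\iota$ we obtain
\[
h-\xi=\frac1{2h}\iint_{J^2}G_J\,\kappa(s_1)\kappa(s_2)+\cO(h^3\iota),\qquad 0\le h-\xi\lesssim h^2\iota\lesssim h^2 .
\]
On $[\xi,h]$ we therefore have $-F_r'=\frac{r^2}\pi K_1(rh)(1+\cO(r^{-1/2}))$, and so
\begin{equation}\label{Fdiff}
F_r(\xi)-F_r(h)=\frac{r^2}{\pi}K_1(rh)\Big(\frac1{2h}\iint_{J^2}G_J\,\kappa(s_1)\kappa(s_2)+\cO(r^{-1/2}h^2\iota)\Big).
\end{equation}
The same holds for the interval $[s-h,s]$. The expression \eqref{Fdiff} is $\cO(r^2K_1(rh)h^2\iota)$, where $\iota\lesssim1$ and $\int_\dT\iota\dd s\lesssim h$. By \eqref{psi0}, $\|\psi_0-1\|_{L^\infty}\lesssim r^{-1}$ and $\|\psi_0-1\|_{L^1}\lesssim r^{-2}$. This gives the two bounds on $V_r$.

\emph{Step 3.} Let $f\in\cH$. For $s_1,s_2\in J$ we have $|f(s)|^2=f(s_1)\overline{f(s_2)}+\cO(h^{1/2})\|f\|_{H^1}^2$. By Plancherel's theorem,
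\[
\int\iint_{J^2}G_J\,(\kappa f)(s_1)\overline{(\kappa f)(s_2)}\dd s=\big(b_h(D)\kappa f,\kappa f\big),\qquad
b_h(\zeta)=\frac{h^2}{\zeta^2}-\frac{2(1-\cos h\zeta)}{\zeta^4},
\]
and $0\le b_h\le h^4/12$. For an arc the $s$-integral may be taken over $\dR$, because $f$ vanishes outside $I$. We insert this into \eqref{psi0} and \eqref{Fdiff}, and extend the $h$-integration to infinity at the cost of $\cO(r^{-\infty})$. Up to $\cO(\eps)\|f\|_{H^1}^2$, the integral $\int V_r|f|^2$ then equals $(b(D/r)\kappa f,\kappa f)$, where
\[
b(\zeta)=\frac2{\pi\zeta^2}\int_0^\infty K_1(z)\Big(z-\frac{2(1-\cos\zeta z)}{\zeta^2z}\Big)\dd z=\frac1{(1+\sqrt{1+\zeta^2})^2}.
\]
Here we used $\int_0^\infty zK_1(z)\dd z=\frac\pi2$ and $\int_0^\infty K_1(z)(1-\cos\zeta z)\frac{\mathrm dz}z=\frac\pi2(\sqrt{1+\zeta^2}-1)$. Both follow from $K_1=-K_0'$ and $\int_0^\infty K_0(z)\cos\zeta z\dd z=\frac\pi2(1+\zeta^2)^{-1/2}$.
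\end{proof}

Next we examine how $\frk_r$ depends on $r$. Write $\frk_r=\frk_\infty+\frw_x$, where
\[
\frw_x[f]=\big(W(D/r)\kappa f,\kappa f\big),\qquad W(\zeta)=\tfrac14-\big(1+\sqrt{1+\zeta^2}\big)^{-2}.
\]
The function $W$ is comparable to $\zeta^2/(1+\zeta^2)$, and $0\le\zeta W'(\zeta)\lesssim W(\zeta)$. Thus $0\le-\frw_x'\lesssim\frw_x$, the prime denoting the $x$-derivative. Multiplication by $\kappa$ is a Hilbert--Schmidt operator from $\cH$ to $L^2$, since $\cH$ has a bounded reproducing kernel. Hence the trace of $\frw_x$ in the Hilbert space $\cH$ is finite and decreases to zero. It follows that
\begin{equation}\label{beta0}
\beta_0(x):=\tr_\cH(-\frw_x')\quad\text{is integrable on $(0,\infty)$ and tends to zero.}
\end{equation}

Let $-\mu_1^2\le\dots\le-\mu_m^2$ be the negative eigenvalues of $\frk_\infty$, where $m=0$ is allowed. Choose real orthonormal eigenfunctions $\varphi_j^\infty$ and put $M=\operatorname{diag}(\mu_1,\dots,\mu_m)$, $\mu_j>0$. As $\frk_r\ge\frk_\infty$ and $\frw_x\to0$ in norm, $\frk_r$ has exactly $m$ negative eigenvalues for large $r$. They form clusters around the distinct numbers among the $-\mu_j^2$. Project each $\varphi_j^\infty$ onto the spectral subspace of $\frk_r$ for its cluster, and apply the Gram--Schmidt process. This yields real orthonormal functions $\varphi_j=\varphi_j(x,\cdot)$, and we define
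\begin{equation}\label{Mx}
M_x:=\Big[\big(-\frk_r(\varphi_i,\varphi_j)\big)_{i,j=1}^m\Big]^{1/2}.
\end{equation}
The matrix $M_x$ is real and symmetric, commutes with $M$, tends to $M$, and has trace $\Lambda(r)$.

\begin{lem}\label{lem:frame}
For large $x$ the functions $\varphi_j$ are Lipschitz in $(x,s)$, and $\|\partial_x\varphi_j\|_{H^1}+\|M_x'\|\lesssim\beta_0$. If $u\in\cH$ is orthogonal to $\varphi_1,\dots,\varphi_m$, then $\frk_r[u]\ge0$ and
\begin{equation}\label{coupling}
|(u,\partial_x\varphi_j)|^2\lesssim\beta_0\,\frk_r[u].
\end{equation}
\end{lem}

\begin{proof}
The bounds on the derivatives follow by differentiating the Riesz projections of the clusters, since $\|\frw_x'\|\le\beta_0$. The eigenvalue equation bounds $\partial_s^2\varphi_j$ in $L^1(I)$, so $\varphi_j$ is Lipschitz. The inequality $\frk_r[u]\ge0$ is clear. The point of \eqref{coupling} is that it also holds when $\frk_\infty$ has a kernel.

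Let $z\in\cH$ be orthogonal to all $\varphi_j$. Since $\ind\frk_\infty=m$ and $\frk_\infty\le\frk_r$ is negative definite on the span of the $\varphi_j$, there is $\varphi$ in this span with $\frk_\infty[z+\varphi]\ge0$. Thus
\[
0\le\frk_r[z]+\frk_r[\varphi]-\frw_x[z+\varphi]\le\frk_r[z]-c\|\varphi\|^2-\tfrac12\frw_x[z]+\frw_x[\varphi],
\]
and $\frw_x[z]\le2\frk_r[z]$ for large $x$.

Fix $x$. After a constant orthogonal change of the basis, $M_x^2$ is diagonal at this point, with entries $\tau_j\ge c$. Differentiating $\frk_r(\varphi_j,z)=-\sum_i(M_x^2)_{ij}(\varphi_i,z)$ with $z$ fixed as above gives
\[
\frk_r(\partial_x\varphi_j,z)+\tau_j(\partial_x\varphi_j,z)=-\frw_x'(\varphi_j,z).
\]
Let $z=(K+\tau_j)^{-1}u$, where $K\ge0$ is the operator of $\frk_r$ on the orthogonal complement of the $\varphi_i$. The left side is then $(\partial_x\varphi_j,u)$. By the Cauchy--Schwarz inequality for $-\frw_x'$, its squared modulus is $\lesssim\beta_0\frw_x[z]\lesssim\beta_0\frk_r[z]\lesssim\beta_0\frk_r[u]$.
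\end{proof}

We now pass between functions on $\dR^3$ and functions of $(x,s)$. Fix $\chi\in C_0^\infty(-1,1)$ with $0\le\chi\le1$ and $\chi=1$ on $[-\frac12,\frac12]$. Let $\rho_x(t)=c_xe^{-2|t|}\chi(r^{-1/4}t)$, with $c_x$ chosen so that $\int\rho_x=1$. For $v\in\cD$ put
\[
f(x,s):=(\cA v)(x,s):=\int_\dR v\big(r\omega(s,t/r)\big)\rho_x(t)\dd t .
\]
For a loop let $\tilde f=f$. For an arc let $\tilde f(x,\cdot)\in\cH$ be obtained from $f(x,\cdot)|_I$ by subtracting the affine function with the same boundary values. Conversely, a Lipschitz function $\varphi(x,s)$ with $\varphi(x,\cdot)\in\cH$ is lifted to
\[
\varphi^\sharp(r\omega(s,y)):=\varphi(x,s)\chi(y/y_0),
\]
extended by zero. For large $x$ we have $\cA\varphi^\sharp=\varphi$. Below $\fre_x$ stands for $\fre_x[v]$.

\begin{lem}\label{lem:fibre}
For almost all large $x$ we have $\|f\|\lesssim\|v\|_x$, $\|\partial_xf\|^2+\|f\|_{H^1}^2\lesssim\fre_x$, and
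\begin{align}
&\|f-\tilde f\|^2_{L^\infty(\dT)}+\|f-\tilde f\|^2_{H^1(I)}\lesssim r^{-1}\fre_x,\label{tilde}\\
&\fq_x[v]\ge\tfrac12\fre_x-C\|v\|_x^2,\label{garding}\\
&\fq_x[v]\ge\|\partial_xf\|^2+\frk_r[\tilde f]-C\eps\fre_x,\label{lower}\\
&\fq_x(\varphi^\sharp,v)=(\partial_x\varphi,\partial_xf)+\frk_r(\varphi,\tilde f)+\cO(\eps)\big(\|\partial_x\varphi\|+\|\varphi\|_{H^1}\big)\fre_x^{1/2},\label{cross}\\
&(\varphi^\sharp,v)_x=(\varphi,f)+\cO(\eps)\|\varphi\|\,\|v\|_x.\label{mass}
\end{align}
\end{lem}

\begin{proof}
Put $t=ry$. By Lemma~\ref{lem:psi}\,(i), the measure $r\psi^2\mathrm d\omega$ equals $(1+\cO(\eps))e^{-2|t|}\mathrm ds\,\mathrm dt$ in the strip $|t|\le r^{1/4}$, and its density is $\cO(r^{-\infty})$ elsewhere. In the strip the metric is $(1+\cO(\eps))(\mathrm ds^2+\mathrm dy^2)$. Moreover,
\[
\int_\dR\big(|\rho_x-e^{-2|t|}|^2+|\partial_x\rho_x|^2\big)e^{2|t|}\dd t=\cO(r^{-\infty}).
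\]
The Cauchy--Schwarz inequality now gives $\|\cA v\|\le(1+C\eps)\|v\|_x$ and \eqref{mass}. We have $\partial_sf=\cA\partial_sv$ and
\[
\partial_xf=\cA\partial_xv-\cA(y\partial_yv)+\int v\,\partial_x\rho_x\dd t,
\]
where the last two terms have norm $\cO(\eps)\fre_x^{1/2}$. Applying the preceding estimates to the derivatives of $v$, we get
\begin{equation}\label{jensen}
\|\partial_xf\|^2+\|\partial_sf\|^2\le\|\partial_xv\|_x^2+\|\nabla_\omega v\|_x^2+C\eps\fre_x .
\end{equation}
In the same way, the gradient terms of $\fq_x(\varphi^\sharp,v)$ equal $(\partial_x\varphi,\partial_xf)+(\partial_s\varphi,\partial_sf)$ up to the error in \eqref{cross}.

Integration of $\partial_yv$ from $y=0$ gives $|v_0-f|\lesssim r^{-1}\int_{|t|\le r^{1/4}}|\partial_yv|e^{-2|t|}\dd t$, and hence
\begin{equation}\label{trace}
\|v_0-f\|^2\lesssim r^{-2}\fre_x,\qquad \|\mathbf 1_{\{|t|\le1\}}v\|_x^2\lesssim\|f\|^2+r^{-2}\fre_x .
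\end{equation}
For an arc it follows that $\|f\|^2_{L^2(\dT\setminus I)}\lesssim r^{-2}\fre_x$. The inequality $\|f\|^2_{L^\infty}\lesssim\|f\|_{L^2}\|f\|_{H^1}$ on $\dT\setminus I$ then proves \eqref{tilde}. The same inequality on $\dT$ and the bounds on $V_r$ yield
\[
\int|V_r|\big(|v_0-f|^2+|v_0-\tilde f|^2\big)\lesssim r^{-1}\fre_x,\qquad\int|V_r||f|^2\lesssim\|v\|_x\fre_x^{1/2}.
\]
This proves \eqref{garding}, because $\psi_0\to1$ uniformly. It also allows us to replace $v_0$ by $\tilde f$ in the terms with $V_r$. The integral over $\dT\setminus I$ is non-negative in $\fq_x[v]$ and vanishes in $\fq_x(\varphi^\sharp,v)$. So \eqref{lower} and \eqref{cross} follow from \eqref{jensen}, \eqref{tilde} and Lemma~\ref{lem:psi}\,(ii), polarized in the second case.
\end{proof}

For $v\in\cD$ and large $x$ define $g(x)\in\dC^m$ and the remainder $w$ by
\[
g_j:=(f,\varphi_j),\qquad w:=v-\cJ g,\qquad\text{where}\quad\cJ h:=\Big(\sum_{j=1}^mh_j\varphi_j\Big)^\sharp .
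\]
The vector $g$ belonging to $\cJ h$ is $h$, and the one belonging to $w$ is zero. We abbreviate $|g|_1^2=|g|^2+|g'|^2$. The next proposition is the required reduction.

\begin{prop}\label{prop:red}
There are $x_0$ and an integrable function $\beta\colon[x_0,\infty)\to(0,\frac12]$, with $\beta\ge\beta_0$ and $\beta(x)\to0$, such that the forms
\[
\frt_x^\pm[g]:=|g'|^2-|M_xg|^2\pm\beta|g|_1^2
\]
have the following properties.
\begin{itemize}
\item[(i)] For $v\in\cD$ and almost all $x\ge x_0$ we have $\fre_x[w]\lesssim\fre_x[v]$ and
\begin{gather}
\frt_x^-[g]-\beta\fre_x[w]\le\fq_x[v]-\fq_x[w]\le\frt_x^+[g]+\beta\fre_x[w],\label{split}\\
\big|\|v\|_x^2-\|w\|_x^2-|g|^2\big|\le\beta\big(\|w\|_x^2+|g|^2\big).\label{splitmass}
\end{gather}
\item[(ii)] On a subspace of finite codimension in $\cD$ we have $\fq[v]\ge\int_{x_0}^\infty\frt_x^-[g]\dd x$.
\end{itemize}
\end{prop}

\begin{proof}
We take $\beta=C(\beta_0+\eps)$ with a large constant $C$. All constants below are independent of $x_0$, which is chosen last.

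\emph{Step 1.} By \eqref{cross}, \eqref{tilde} and Lemma~\ref{lem:frame},
\[
\fq_x(\cJ h,v)=(h',g')-(M_x^2h,g)+\cO(\beta_0+\eps)|h|_1\fre_x[v]^{1/2}.
\]
Also $\fre_x[\cJ h]\lesssim|h|_1^2$ and $|g|_1^2\lesssim\fre_x[v]$. Apply the formula with $h=g$, and with $\cJ g$ and $w$ in place of $v$. This gives \eqref{split}. Likewise \eqref{mass} gives \eqref{splitmass}.

\emph{Step 2.} We claim that
\begin{equation}\label{poincare}
\int_{x_0}^\infty\eps\|v\|_x^2\dd x\lesssim\int_{x_0}^\infty\eps\big(\|\partial_xf\|^2+r^{-2}\fre_x\big)\dd x+\mathfrak r[v],
\end{equation}
where $\mathfrak r[v]=\|v\|_{x_0}^2+\int_{x_0}^{x_0+1}\|v\|_x^2\dd x$. The function
\[
\hat v=r^{-1}\eps^{1/2}\min\{1,(x-x_0)_+\}\,\big(1-\chi(ry)\big)v,
\]
with $\chi(ry)$ extended by zero, vanishes on $S\cup\Sigma$. Thus \eqref{gs} gives $\|\psi\hat v\|_{L^2}^2\le\int\psi^2|\nabla\hat v|^2$. The derivatives of $\chi(ry)$ in $(x,\omega)$ are $\cO(r)$ and supported in $|t|\le1$. Together with \eqref{trace} this yields
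\[
\int_{x_0+1}^\infty\eps\|v\|_x^2\dd x\lesssim\int_{x_0}^\infty\eps\big(\|f\|^2+r^{-2}\fre_x\big)\dd x .
\]
As $\eps=e^{-x/8}$, an integration by parts gives $\int_{x_0}^\infty\eps\|f\|^2\lesssim\|f(x_0,\cdot)\|^2+\int_{x_0}^\infty\eps\|\partial_xf\|^2$. The claim follows.

\emph{Step 3.} Add \eqref{garding} and \eqref{lower} with weights $C_1\eps$ and $1-C_1\eps$, where $C_1$ is large. We get
\[
\fq_x[v]\ge(1-C_1\eps)\big(\|\partial_xf\|^2+\frk_r[\tilde f]\big)+2\eps\fre_x-C\eps\|v\|_x^2 .
\]
By \eqref{poincare}, for large $x_0$,
\begin{equation}\label{almost}
\int_{x_0}^\infty\fq_x[v]\dd x\ge\int_{x_0}^\infty\Big((1-C_2\eps)\|\partial_xf\|^2+(1-C_1\eps)\frk_r[\tilde f]+\eps\fre_x\Big)\dd x-C\mathfrak r[v].
\end{equation}
Let $u$ be the component of $\tilde f$ orthogonal to all $\varphi_j$. By \eqref{tilde} and Lemma~\ref{lem:frame},
\begin{gather*}
\frk_r[\tilde f]\ge-|M_xg|^2+\frk_r[u]-Cr^{-1/2}\fre_x,\\
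|(f,\partial_x\varphi_j)|\lesssim\beta_0|g|+(\beta_0\frk_r[u])^{1/2}+r^{-1/2}\fre_x^{1/2}.
\end{gather*}
Bessel's inequality then gives
\[
\|\partial_xf\|^2\ge\sum_j\big|g_j'-(f,\partial_x\varphi_j)\big|^2\ge|g'|^2-C\beta_0|g|_1^2-\tfrac12\frk_r[u]-Cr^{-1/2}\fre_x .
\]
Since $r^{-1/2}=o(\eps)$, the integrand on the right of \eqref{almost} is at least $\frt_x^-[g]+\frac12\eps\fre_x$ for large $x_0$.

Now fix $x_0$ and let $\mathbb B$ be the ball $r<e^{x_0+1}$. By \eqref{gs} and the above, the difference $\fq[v]-\int_{x_0}^\infty\frt_x^-[g]$ is bounded below by a positive multiple of $\|v\|^2_{H^1(\mathbb B)}$, minus a multiple of the squared $L^2$-norms of $v$ on $\mathbb B$, on $\Sigma\cap\mathbb B$ and on the sphere $r=e^{x_0}$. These three forms are compact in $H^1(\mathbb B)$, which proves (ii).
\end{proof}

\section{Essential spectrum of $\Op$}

The estimates of the previous section identify the essential spectrum, and they settle the case $m=0$ of \eqref{count}. For smooth loops the first assertion below is known from \cite{BEL14,OP18}.

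\begin{thm}\label{thm:ess}
Let $\alpha>0$, $\kappa\in L^2(I)$, and let $\Sigma$ be a local deformation of $\cC_\gamma$. Then
\[
\sess(\Op)=[-\alpha^2/4,+\infty).
\]
If $\frk_\infty\ge0$, then the discrete spectrum is finite.
\end{thm}

\begin{proof}
\emph{Step 1.} By Proposition~\ref{prop:red}, on a subspace of finite codimension,
\[
\fq^E[v]\ge\int_{x_0}^\infty\Big(\tfrac12|g'|^2+\big(\tfrac12Ee^{2x}-C\big)|g|^2\Big)\dd x .
\]
The form on the right has finite index. Hence $N(E)<\infty$ for every $E>0$. If $m=0$, then $\fq\ge0$ on this subspace, so $N(E)$ is bounded.

\emph{Step 2.} Let $p\in\dR$, and let $\varphi\in\cH$ be smooth and normalized in $L^2$. For large $\varrho$ put $h(x)=r^{-1/2}e^{\rmi pr}\chi(r/\varrho-2)$ and $v_\varrho=(h\varphi)^\sharp$. Then $\|\psi v_\varrho\|^2_{L^2}\ge c\varrho$ by \eqref{mass}, and
\[
\varrho|h|+|h'|+|h''+p^2r^2h|\lesssim\varrho^{1/2},
\]
with derivatives taken in $x$. For $v\in\cD$, \eqref{gs} and \eqref{garding} imply
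\[
\int_{x_0}^\infty\big(\fre_x[v]+r^2\|v\|_x^2\big)\dd x\lesssim\|\psi v\|_{H^1}^2 .
\]
So \eqref{cross}, \eqref{mass} and an integration by parts in $x$ give
\[
\big|\fq(v_\varrho,v)-p^2(\psi v_\varrho,\psi v)_{L^2}\big|\lesssim\varrho^{3/8}\|\psi v\|_{H^1}.
\]
Thus $-\Delta_{2,\Sigma}+1-p^2$ has no bounded inverse from $H^{-1}(\dR^3)$ to $L^2(\dR^3)$, and $p^2-1$ belongs to the spectrum. As $p$ is arbitrary, the theorem follows.
\end{proof}

For example, an arc of a circle of geodesic radius $\theta$ has $|\kappa|=\cot\theta$ and $\ell<2\pi\sin\theta$, so that $\pi^2/\ell^2>\kappa^2/4$. Removing an arbitrarily thin sector from a circular cone therefore leaves only finitely many discrete eigenvalues.

\section{Discrete spectrum of $\Op$}

In this section we prove the quantization rule, deduce \eqref{count}--\eqref{circle}, and show that the condition $\kappa\in L^2$ cannot be weakened for loops. Until Theorem~\ref{thm:rough} we assume $m\ge1$. Define unitary matrices $\Theta(x)$ by
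\begin{equation}\label{Theta}
\Theta'(x)=\rmi M_x\Theta(x),\qquad\Theta(x_0)=1 .
\end{equation}
They commute with $M$. If the $\mu_j$ are distinct, as they always are for an arc, then $M_x$ is diagonal and $\Theta(x)=\exp(\rmi\int_{x_0}^xM_{x'}\dd x')$.

We count eigenvalues with the help of the covering group
\[
\cU:=\{(P,\tau)\colon P\in\mathrm U(m),\ \tau\in\dR,\ \det P=e^{\rmi\tau}\}.
\]
We usually omit the \emph{phase} $\tau$ from the notation. Paths are lifted continuously, $\Theta(x_0)=(1,0)$, and $e^{\rmi\eta}$ means $(e^{\rmi\eta}1,m\eta)$. The operator norm induces a bi-invariant path metric on $\cU$, and sets with bounded phase are relatively compact. Put
\[
\nu(P,\tau):=\frac1{2\pi}\Big(\tau-\sum_{j=1}^m\arg z_j\Big)\in\dZ,
\]
where $z_j$ are the eigenvalues of $P$ and $\arg z_j\in(0,2\pi]$. The function $\nu$ is invariant under conjugation, and $|\nu-\tau/2\pi|\le m$. A path is called positive if $-\rmi P^{-1}P'>0$. Along such a path the eigenvalues move counterclockwise, so $\nu$ is non-decreasing and left-continuous, with jumps $\dim\ker(1-P)$. A path of speed less than $\eta$ on $[0,1]$ becomes positive after multiplication by $e^{\rmi\eta t}$. Hence
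\begin{equation}\label{near}
\nu(P_1)\le\nu(e^{\rmi\eta}P_2)\qquad\text{if }\dist(P_1,P_2)<\eta .
\end{equation}

Let $a\ge x_0$. A \emph{tail} at $a$ is a form
\[
\frt[h]=\int_a^{x_1}\big(p|h'|^2+(Qh,h)\big)\dd x+(Rh(x_1),h(x_1)),\qquad h\in H^1((a,x_1);\dC^m),
\]
with a scalar function $\frac12\le p\le\frac32$, a bounded Hermitian matrix function $Q$, and a Hermitian matrix $R$. We also allow the Dirichlet condition $h(x_1)=0$ in place of the last term. Let $X$ be the matrix solution of $-(pX')'+QX=0$, and $Y=-pX'$, with $(X,Y)=(1,R)$ at $x_1$, or $(X,Y)=(0,1)$ in the Dirichlet case. As $X^*Y$ is Hermitian, the Pr\"ufer matrix
\[
P:=\big(M_x^{-1/2}Y+\rmi M_x^{1/2}X\big)\big(M_x^{-1/2}Y-\rmi M_x^{1/2}X\big)^{-1}
\]
is unitary. Its phase at $x_1$ is taken to be the sum of the arguments of its eigenvalues in $[0,2\pi)$. Differentiation, with $\|M_x'\|\lesssim\beta$, gives
\begin{equation}\label{prufer}
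\begin{split}
-P'={}&\rmi(M_xP+PM_x)+\tfrac\rmi2(P-1)M_x^{-1/2}(Q+M_x^2)M_x^{-1/2}(P-1)\\
&+\cO(|p-1|+\beta).
\end{split}
\end{equation}
Since $M_x$ is symmetric, $Z:=\Theta^\top P\,\Theta\in\cU$ therefore satisfies
\begin{equation}\label{Z}
\|Z'\|\lesssim\beta+|p-1|+\|Q+M_x^2\| .
\end{equation}

Let $\frb$ be a Hermitian form on a vector space $\mathcal V$, and let $B\colon\mathcal V\to\dC^m$ be linear and surjective. We write $\frb\,\#\,\frt$ for the form $\frb[v]+\frt[h]$ on the pairs $(v,h)$ with $Bv=h(a)$. The following lemma says that a single element of $\cU$ encodes the effect of $\frb$ on all these forms.

\begin{lem}\label{lem:glue}
Let $\ind\frb<\infty$. There is a unique $U\in\cU$ such that
\begin{equation}\label{glue}
\nu\big(e^{-\rmi\eta}UZ(a)\big)\le\ind(\frb\,\#\,\frt)\le\nu\big(e^{\rmi\eta}UZ(a)\big)
\end{equation}
for all tails $\frt$ at $a$ and all $\eta>0$. If $\frb_i$ is a net of such forms, and for each tail $\ind(\frb_i\,\#\,\frt)$ is eventually equal to $\ind(\frb\,\#\,\frt)$, then the corresponding elements $U_i$ converge to $U$.
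\end{lem}

\begin{proof}
\emph{Step 1.} Let $\mathcal V=\dC^m$, $B=1$, and let $\frb$ have the matrix $M_a^{1/2}HM_a^{1/2}$. This case is the matrix Sturm oscillation theorem, cf.\ \cite[Chapter 10]{A64}; we recall the argument. Let $U_0=(H-\rmi)^{-1}(H+\rmi)$, lifted so that $\nu(U_0)=0$. Replace $Q$ by $Q+\lambda$. The multiplicity of $-\lambda$ as an eigenvalue of $\frb\,\#\,\frt$ is $\dim\ker(1-U_0P(a))$. By Green's formula, $-\rmi P^{-1}\partial_\lambda P$ at $x=a$ is congruent to $-2\int_a^{x_1}X^*X$. So $U_0P(a)$ describes a positive path as $\lambda$ decreases.

For large $\lambda$ the matrix $X$ is invertible on $[a,x_1)$, and $YX^{-1}(a)\to+\infty$ as $\lambda\to\infty$. Thus $P(a)\to(1,0)$, and $\nu(U_0P(a))=0$ for large $\lambda$. Adding the jumps for $\lambda>0$ gives $\ind(\frb\,\#\,\frt)=\nu(U_0P(a))$ at $\lambda=0$. This equals $\nu(UZ(a))$ for $U=\Theta(a)^{-1}U_0(\Theta(a)^\top)^{-1}$.

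If $\dim\mathcal V<\infty$ and $\frb$ is non-degenerate on $\ker B$, we split off $\ker B$ orthogonally with respect to $\frb$. Its index is a fixed integer, which is absorbed in the phase of $U$.

\emph{Step 2.} In general, fix a scalar product on $\mathcal V$. Consider the restrictions of $\frb+t\|\cdot\|^2$, $t>0$, to finite-dimensional subspaces on which $B$ is surjective. For each subspace Step 1 applies to all but finitely many $t$. Direct these forms by increasing subspaces and decreasing $t$. For each tail the index is eventually equal to $\ind(\frb\,\#\,\frt)$, which is finite. Using one fixed tail we see that the associated elements of $\cU$ eventually have bounded phase. By \eqref{near}, every cluster point satisfies \eqref{glue}. The same argument proves the last assertion, once uniqueness is known.

\emph{Step 3.} The matrices $Z(a)$ of all tails are dense in $\mathrm U(m)$, as one sees by varying $R$ on short intervals. Adding $2\pi$ to a phase adds $1$ to $\nu$. So if $U$ and $U_1$ both satisfy \eqref{glue}, then by \eqref{near}
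\[
\nu(e^{-\rmi\eta}UZ)\le\nu(U_1Z)\le\nu(e^{\rmi\eta}UZ),\qquad Z\in\cU,\quad\eta>0 .
\]
With $Z=e^{\pm2\rmi\eta}U^{-1}$ and small $\eta$ we obtain $\nu(e^{-2\rmi\eta}U_1U^{-1})=-m$ and $\nu(e^{2\rmi\eta}U_1U^{-1})=0$. This forces $U_1U^{-1}=(1,0)$.
\end{proof}

With $E=e^{-2L}$, the spectral parameter in \eqref{index} appears as the potential $e^{2(x-L)}$. Accordingly we put
\[
\frt^\pm_{a,L}[h]:=\int_a^\infty\big(\frt_x^\pm[h]+e^{2(x-L)}|h|^2\big)\dd x,\qquad T(L):=\Theta(L)^\top\Theta(L),
\]
for Lipschitz functions $h$ on $[a,\infty)$ with bounded support.

\begin{lem}\label{lem:wall}
There is $\Xi\in\cU$ with the following property. For every $\eta>0$ there are $A$ and $a_0$ such that, for $a\ge a_0$, $L\ge a+A$, both signs, and every $\frb$ and $U$ as in Lemma~\ref{lem:glue},
\[
\nu\big(e^{-\rmi\eta}U\Xi\,T(L)\big)\le\ind(\frb\,\#\,\frt^\pm_{a,L})\le\nu\big(e^{\rmi\eta}U\Xi\,T(L)\big).
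\]
\end{lem}

\begin{proof}
For large $A$ the integrand of $\frt^\pm_{a,L}$ is non-negative beyond $x_1=L+A$. The index thus lies between those for the two tails obtained by cutting at $x_1$, with the Dirichlet condition and with $R=0$. By \eqref{near} and \eqref{glue} it suffices to show that $\dist(Z(a),\Xi\,T(L))<\eta$ for these tails.

Fix $A$ and put $z=x-L$. As $L\to\infty$, \eqref{prufer} shows that $P$ converges uniformly for $|z|\le A$ to $\operatorname{diag}(e^{2\rmi\vartheta_j})$, with phase $2\sum\vartheta_j$, where
\[
-\vartheta_j'=\mu_j-\mu_j^{-1}e^{2z}\sin^2\vartheta_j,\qquad\vartheta_j(A)=0\ \text{ or }\ \vartheta_j(A)=\pi/2 .
\]
These are Pr\"ufer angles of $-y''+(e^{2z}-\mu_j^2)y=0$, and they stay in $[0,\pi/2]$ as long as $e^z>\mu_j$. The equation is in the limit point case at $+\infty$. Hence, as $A\to\infty$, both choices converge locally uniformly to the angle $\vartheta_j^*$ of the decaying solution $K_{\rmi\mu_j}(e^z)$. Since $e^{2z}$ is integrable at $-\infty$, Gronwall's inequality makes the convergence uniform on $(-\infty,0]$. For the same reason $\vartheta^*_j(z)+\mu_jz$ has a limit $c(\mu_j)$ as $z\to-\infty$.

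Put $\Xi=e^{2\rmi c(M)}$, with phase $2\sum c(\mu_j)$. It commutes with $\Theta$ and $\Theta^\top$. For fixed $A$, the distance between $\Theta(L-A)$ and $e^{-\rmi AM}\Theta(L)$ tends to zero as $L\to\infty$. Choosing first $A$ and then $a_0$ large, we get $\dist(Z(L-A),\Xi\,T(L))<\eta/2$. Finally, \eqref{Z} gives $\dist(Z(a),Z(L-A))\lesssim e^{-2A}+\int_a^\infty\beta$, which is also less than $\eta/2$ for large $A$ and $a_0$.
\end{proof}

We can now state the main result in full.

\begin{thm}\label{thm:main}
Let $\alpha>0$, $\kappa\in L^2(I)$, and let $\Sigma$ be a local deformation of $\cC_\gamma$. Suppose that $\frk_\infty$ has $m\ge1$ negative eigenvalues, and let $\Theta$ be given by \eqref{Mx} and \eqref{Theta}. Then there is a unitary $m\times m$ matrix $U$ such that
\[
\lambda_k=-\frac{\alpha^2}4-\frac{\alpha^2}4e^{-2L_k}\big(1+o(1)\big),\qquad k\to\infty,
\]
where $L_{k_0}\le L_{k_0+1}\le\dots$, with a suitable $k_0\in\dZ$, are the solutions $L>x_0$ of
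\begin{equation}\label{secular}
\det\big(1-U\,\Theta(L)^\top\Theta(L)\big)=0,
\end{equation}
repeated according to the dimension of the kernel. Moreover, \eqref{count} holds.
\end{thm}

\begin{proof}
For $a>x_0$ and $v\in\cD$ define
\[
\frb_a[v]:=\fq[v]-\int_a^\infty\fq_x[v]\dd x+\int_a^\infty\big(\fq_x[w]+\beta\fre_x[w]\big)\dd x,\qquad B_av:=g(a).
\]
Neither expression changes if we add $\cJ h$ to $v$, where $h$ vanishes for $x\le a$. So, in computing the index of $\frb_a[v]$ plus a form in $g|_{(a,\infty)}$, we may treat $g|_{(a,\infty)}$ as an independent variable subject to $g(a)=B_av$. This is the operation $\#$. By \eqref{split},
\begin{gather}
\int_a^\infty\big(\frt_x^-[g]-2\beta\fre_x[w]\big)\dd x\le\fq[v]-\frb_a[v]\le\int_a^\infty\frt_x^+[g]\dd x,\label{sandwich}\\
\frb_{a'}[v]\le\frb_a[v]+\int_a^{a'}\frt_x^+[g]\dd x,\qquad a<a'.\label{mono}
\end{gather}

\emph{Step 1.} We construct $U$. Restrict the upper bound in \eqref{sandwich} to those $v$ with $g=0$ on $[a+1,\infty)$, and apply Proposition~\ref{prop:red}\,(ii). This gives
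\[
\ind\Big(\frb_a\,\#\int_a^{a+1}\frt_x^+\Big)\le C+\ind\int_{x_0}^{a+1}\frt_x^-,
\]
with Dirichlet conditions at $a+1$ and $C$ independent of $a$. In particular $\ind\frb_a<\infty$, and Lemma~\ref{lem:glue} provides $U_a\in\cU$. The same lemma, with the zero form on $\dC^m$, applies to the right side. By \eqref{Z}, for both tails $Z$ stays within a bounded distance of $T(a+1)$. Hence the phase of $U_a$ is bounded above, uniformly in $a$.

Next add $\int_{a'}^{a'+1}\frt_x^+[g]\dd x+(Rg(a'+1),g(a'+1))$ to both sides of \eqref{mono}, and compare the indices by \eqref{glue}. By \eqref{Z}, both $Z(a)$ and $Z(a')$ lie within $C\int_a^\infty\beta$ of $Z(a'+1)$. As $R$ varies, $Z(a'+1)$ runs through a dense subset of $\mathrm U(m)$. With \eqref{near} we conclude that
\begin{equation}\label{order}
\nu(U_aZ)\le\nu(e^{\rmi\eta_a}U_{a'}Z),\qquad Z\in\cU,\quad a'>a,
\end{equation}
where $\eta_a=C\int_a^\infty\beta\to0$. So the phase of $U_{a'}$ is also bounded below as $a'\to\infty$. Thus $U_{a_n}\to U_\infty$ along some sequence $a_n\to\infty$, and \eqref{order} implies
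\begin{equation}\label{order2}
\nu(U_aZ)\le\nu(e^{2\rmi\eta_a}U_\infty Z),\qquad Z\in\cU,\quad a>x_0 .
\end{equation}
Put $U=U_\infty\Xi$. We shall show that, for every small $\eta>0$ and all sufficiently large $L$,
\begin{equation}\label{goal}
\nu\big(e^{-\rmi C\eta}U\,T(L)\big)\le N(e^{-2L})\le\nu\big(e^{\rmi C\eta}U\,T(L)\big),
\end{equation}
with $C$ independent of $\eta$. Let $E=e^{-2L}$, and let $A$ and $a_0$ be as in Lemma~\ref{lem:wall}.

\emph{Step 2.} For the lower bound, fix $a=a_n\ge a_0$ so large that $\dist(U_a,U_\infty)<\eta$ and $\beta\le\eta$ on $[a,\infty)$. Put
\[
\frb_{a,E}[v]:=\frb_a[v]+E\int_{r<e^a}\psi^2|v|^2+2E\int_a^\infty e^{2x}\|w\|_x^2\dd x .
\]
This form has the same invariance as $\frb_a$. By \eqref{sandwich} and \eqref{splitmass},
\[
\fq^E[v]\le\frb_{a,E}[v]+\frt^+_{a,L-\eta}[g],
\]
so that $N(E)\ge\ind(\frb_{a,E}\,\#\,\frt^+_{a,L-\eta})$. As $E\to0$, the forms $\frb_{a,E}$ decrease to $\frb_a$. For each fixed tail the indices therefore eventually agree. By Lemma~\ref{lem:glue}, the element of $\cU$ belonging to $\frb_{a,E}$ tends to $U_a$. Since $\dist(T(L\pm\eta),T(L))\lesssim\eta$, the left inequality in \eqref{goal} follows from Lemma~\ref{lem:wall} and \eqref{near}.

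\emph{Step 3.} For the upper bound we take $a=L-A$. The term $2\beta\fre_x[w]$ in \eqref{sandwich} is absorbed by a variant of the IMS localization formula. Let $\zeta(x)=\min\{1,(x-a+1)_+\}$ and $\phi=(1+t\zeta^2)^{1/2}$, with $t>0$. Multiplication by $\phi$ is a bijection of $\cD$. Using $\phi\phi'=t\zeta\zeta'$ and then \eqref{garding}, we find
\begin{align*}
\fq[\phi v]&=\fq[v]+t\,\fq[\zeta v]+\int\big(\phi'^2-t\zeta'^2\big)\|v\|_x^2\dd x\\
&\ge\fq[v]+\frac t2\int_a^\infty\fre_x[v]\dd x-Ct\int_{a-1}^\infty\|v\|_x^2\dd x .
\end{align*}
Choose $t=C'\sup_{x\ge a}\beta(x)$, with a constant $C'$ so large that $\frac t2\fre_x[v]\ge2\beta\fre_x[w]$ for $x\ge a$. Then $t\to0$ as $L\to\infty$, while $1\le e^{2A+2}e^{2(x-L)}$ for $x\ge a-1$. The last term above is thus an arbitrarily small fraction of $E\|\psi\phi v\|^2_{L^2}$ when $L$ is large. By \eqref{sandwich} and \eqref{splitmass},
\[
\fq^E[\phi v]\ge\frb_a[v]+\frt^-_{a,L+\eta}[g]
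\]
for large $L$. Hence $N(E)\le\ind(\frb_a\,\#\,\frt^-_{a,L+\eta})$. Lemma~\ref{lem:wall} and \eqref{order2} give the right inequality in \eqref{goal}.

\emph{Step 4.} The path $L\mapsto U\,T(L)$ is positive, with generator $2\Theta^*M_L\Theta\ge c$. So $n_U(L):=\nu(U\,T(L))$ is a non-decreasing, left-continuous step function, whose jumps count the solutions of \eqref{secular}. Number them so that $n_U(L)=\max\{k\colon L_k<L\}$ for large $L$. By the lower bound on the generator, the factors $e^{\pm\rmi C\eta}$ in \eqref{goal} can be replaced by shifts of $L$:
\[
n_U(L-C\eta)\le N(e^{-2L})\le n_U(L+C\eta)
\]
for large $L$, with a new constant $C$. Since $\eta$ is arbitrary, $L_k+\frac12\ln(-1-\lambda_k)\to0$. Finally, the phase of $T(L)$ is $2\int_{x_0}^L\tr M_x\dd x$. Thus \eqref{goal} gives $N(e^{-2L})=\frac1\pi\int_{x_0}^L\Lambda(e^x)\dd x+\cO(1)$, which is \eqref{count}.
\end{proof}

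Condition \eqref{dini} decides whether $M_x$ may be replaced by its limit $M$.

\begin{cor}\label{cor:dini}
Let the assumptions of Theorem~\ref{thm:main} hold.
\begin{itemize}
\item[(i)] If \eqref{dini} holds, then $N(E)=\frac{\Lambda(\infty)}{2\pi}|\ln E|+\cO(1)$, and \eqref{secular} may be replaced by $\det(1-Ue^{2\rmi LM})=0$, with another unitary $U$. If in addition $m=1$, then
\[
\lambda_k+\alpha^2/4\sim-Ce^{-2\pi k/\mu_1},\qquad k\to\infty,
\]
for some $C>0$. In particular, \eqref{circle} holds.
\item[(ii)] If \eqref{dini} fails, then $N(E)-\frac{\Lambda(\infty)}{2\pi}|\ln E|\to-\infty$ as $E\to0+$.
\end{itemize}
\end{cor}

\begin{proof}
For large $r$, the difference $\Lambda(\infty)-\Lambda(r)$ is comparable to the sum of the non-negative shifts of the first $m$ eigenvalues from $\frk_\infty$ to $\frk_r$. By the variational principle this sum is at most $\sum_j\frw_x[\varphi_j^\infty]$. The lowest eigenvalue of $\frk_\infty$ is simple. So for a normalized $u=b\varphi_1^\infty+z$ with $z\perp\varphi_1^\infty$, and large $x$,
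\[
\frk_r[u]+\mu_1^2\ge c\|z\|_{H^1}^2+\tfrac12|b|^2\frw_x[\varphi_1^\infty]-\frw_x[z]\ge\tfrac12\frw_x[\varphi_1^\infty].
\]
Hence
\begin{equation}\label{shift}
\frw_x[\varphi_1^\infty]\lesssim\Lambda(\infty)-\Lambda(r)\lesssim\sum_{j=1}^m\frw_x[\varphi_j^\infty].
\end{equation}

Let $\varphi\in\cH$ be Lipschitz. The integral $\int_0^\infty W(e^{-x}\zeta)\dd x$ is comparable to $\ln(1+\zeta^2)$, and so is $\int_0^1|e^{\rmi h\zeta}-1|^2\frac{\mathrm dh}h$. Therefore $\frw_x[\varphi]$ is integrable on $(0,\infty)$ if and only if
\[
\int_{-1}^1\big\|(\kappa\varphi)(\cdot+h)-\kappa\varphi\big\|_{L^2}^2\,\frac{\mathrm dh}{|h|}<\infty .
\]
As $\varphi(s+h)-\varphi(s)=\cO(h)$, this is equivalent to \eqref{dini} with $|\varphi|$ in place of $d$. For an arc, the pairs with a point outside $I$ give a finite contribution, since $\varphi=\cO(h)$ at both points. The eigenfunctions are of class $C^1$ on $I$, and $|\varphi_j^\infty|\lesssim d\lesssim|\varphi_1^\infty|$. So, by \eqref{shift}, condition \eqref{dini} is equivalent to
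\[
\int_1^\infty\big(\Lambda(\infty)-\Lambda(r)\big)\frac{\mathrm dr}r<\infty .
\]
With \eqref{count} this proves (ii) and the first assertion of (i).

The matrix $M-M_x$ is non-negative, because in each cluster $M$ is a scalar which dominates the eigenvalues of $M_x$. Under \eqref{dini} its trace, and hence its norm, is integrable. Then $e^{-\rmi LM}\Theta(L)$ converges in $\cU$ to some $\Theta_\infty$ which commutes with $M$. In \eqref{goal} we may thus replace $T(L)$ by $\Theta_\infty^\top\Theta_\infty e^{2\rmi LM}$, and repeat Step 4. For $m=1$ this gives $L_k=\pi k/\mu_1+\mathrm{const}$. For a circle of geodesic radius $\theta$ the eigenvalues of $\frk_\infty$ are $j^2/\sin^2\theta-\frac14\cot^2\theta$, $j\in\dZ$. Hence $m=1$ and $\mu_1=\frac12\cot\theta$, which gives \eqref{circle}.
\end{proof}

Case (ii) occurs already for loops of class $C^2$, for instance when $\kappa(s)=\sum_{j\ge1}j^{-2}\cos(2^{j^4}s)$ on a short subarc. We finish with loops whose curvature is not square integrable. For them the logarithmic law fails altogether; here $N(E)$ is allowed to be infinite.

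\begin{thm}\label{thm:rough}
Let $\gamma$ be a loop whose arc length parametrization is bi-Lipschitz but does not belong to $H^2$. Let $\alpha>0$ and let $\Sigma$ be a local deformation of $\cC_\gamma$. Then
\[
\lim_{E\to0+}\frac{N(E)}{|\ln E|}=+\infty .
\]
\end{thm}

\begin{proof}
Formulas \eqref{gs}, \eqref{index}, \eqref{psi0} and the first equality in \eqref{chord} use only that $\Gamma$ is bi-Lipschitz. The function $F_r$ is decreasing, with $-F_r'\ge cr^2$ on $(0,1/r]$. Also $V_r\ge2r^2(\psi_0-1)$, and $h-\xi\ge(h^2-l^2)/(2h)-Ch^3$ in the notation of \eqref{chord}. Integrating in $s$, we obtain
\[
\int_\dT V_r\dd s\ge cr^4\int_0^{1/r}\frac1h\int_0^h(h-z)\,\|\Gamma'(\cdot+z)-\Gamma'\|^2\dd z\dd h-C .
\]
Since $\Gamma'\notin H^1$, we have $z^{-1}\|\Gamma'(\cdot+z)-\Gamma'\|\to\infty$ as $z\to0$. Hence $\int_\dT V_r\dd s\to\infty$ as $r\to\infty$. On the other hand, integration of the kernel over a sphere gives
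\[
r\int_{\dS^2}\psi(r\omega)\dd\omega=\ell\int_0^\infty\big(e^{-|r-r'|}-e^{-r-r'}\big)\dd r'\le2\ell .
\]
As $\psi$ is bounded, $\|1\|_x^2\le C_0$ for some $C_0$.

Given $\mu>0$, choose $x_1$ so large that $\Sigma$ agrees with the cone and $\int_\dT V_r\ge C_0(\mu^2+1)$ for $x\ge x_1$. For radial functions $v=h(x)$ supported in $[x_1,L]$, and $E=e^{-2L}$,
\[
\fq^E[v]\le C_0\int_{x_1}^L\big(|h'|^2-\mu^2|h|^2\big)\dd x .
\]
Thus $N(E)\ge\mu(L-x_1)/\pi-1$, and $\liminf N(E)/|\ln E|\ge\mu/(2\pi)$. Since $\mu$ is arbitrary, the proof is complete.
\end{proof}

\end{document}
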